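\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\Eb{\overline{\mathbb E}}
\def\PP{\mathbb P}
\def\ep{\epsilon}
\def\vp{\varphi}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cA{\mathcal A}
\def\Lip{\operatorname{Lip}}

\begin{document}

\title[Entropy and Dimension of Stationary Measures]{Entropy and Dimension of Stationary Measures under Vanishing Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the differential entropy of the stationary measures $\mu_\ep$ of a dissipative system of ordinary differential equations perturbed by white noise of intensity $\ep$. We prove an entropy-dimension inequality that needs no assumption on the attractor, the dimension being the Lyapunov dimension of the zero-noise limit $\mu$. For hyperbolic $\mu$, we show that $\mu_\ep$ can be coupled with $\mu$ at distance $\ep^{1-o(1)}$ if and only if the finite-time Lyapunov exponents converge. The entropy-dimension equality then holds with the dimension of $\mu$. This covers hyperbolic and Lorenz-like attractors. For chaotic, volume-contracting SRB measures in $\R^3$, the condition is also necessary for the equality.
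\end{abstract}

\maketitle

\section{Introduction}

Degeneracy and complexity of a biological network can be quantified by injecting a weak noise and measuring the information shared by the modules of the network \cite{LDHKY}. These quantities are combinations of differential entropies. To relate them to the dynamics, one has to know how the entropy behaves as the noise is removed.

Let the network be described by
\begin{equation}\label{ODE}
x'=f(x),\qquad x\in\R^n,
\end{equation}
and its perturbation by
\begin{equation}\label{SDE}
dX=f(X)\,dt+\ep\sigma(X)\,dW_t .
\end{equation}
Here $f$ and $\sigma$ are $C^1$, $\sigma$ is bounded, $\sigma\sigma^\top$ is positive definite, and $W_t$ is a standard Brownian motion. An invariant probability measure $\mu_\ep$ of \eqref{SDE} has a density $u_\ep$, and its differential entropy is $\cH(\mu_\ep)=-\int u_\ep\log u_\ep\,dx$.

Ott, Yorke and Yorke \cite{OYY} conjectured that noise of size $\ep$ gives an attractor of suitably defined dimension $d$ a generalized volume of order $\ep^{n-d}$, and they verified this in several cases. For \eqref{SDE}, Li and Yi \cite[Theorem 4.1]{LiYi} proved that
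\begin{equation}\label{old}
\liminf_{\ep\to0}\frac{\cH(\mu_\ep)}{\log\ep}\ge n-d,
\end{equation}
where $d$ is the Minkowski dimension of the global attractor $\cA$. They assumed tail bounds and a strong Lyapunov function comparable to $\operatorname{dist}^2(\cdot,\cA)$. They obtained equality when $\mu_\ep$ is moreover \emph{regular}, that is, nearly comparable to the uniform distribution on a neighborhood of $\cA$ of width $O(\ep)$. They conjectured that, under suitable conditions, regularity follows from the presence of an SRB measure. Ji, Shen and Yi \cite{JSY} derived further entropy bounds and entropy-dimension inequalities from Lyapunov functions.

Lyapunov functions control the distance to the attractor. So does the quasi-potential of large deviation theory \cite{FW}, whose regularity near normally contracting manifolds was established in \cite{MQSY}. Neither shows how mass is spread \emph{along} a fractal attractor at scale $\ep$, which is what the entropy measures. Weak convergence of $\mu_\ep$ does not show this either. We therefore compare $\mu_\ep$ with its weak limit $\mu$ at all scales down to $\ep$. Under a mild tail condition, and for smooth coefficients in b) and c), we obtain the following.

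\medskip
\begin{enumerate}
\item[a)] \emph{Entropy-dimension inequality}: For every dissipative system, Theorem~\ref{ineq} gives
\[
\liminf_{\ep\to0}\frac{\cH(\mu_\ep)}{\log\ep}\ge n-\dim_L\mu,
\]
where $\dim_L$ is the Lyapunov (Kaplan--Yorke) dimension. This bound is sharp and contains \cite[Theorem 4.1]{LiYi}. The inequality \eqref{old} itself is false in this generality.

\item[b)] \emph{Concentration near the limit measure}: Let $\mu$ be hyperbolic. By Theorem~\ref{conc}, $\mu_\ep$ and $\mu$ can be coupled at distance $\ep^\alpha$ for \emph{every} $\alpha<1$ as soon as this is possible for \emph{some} $\alpha>0$. This happens exactly when the Lyapunov exponents over times $c\log(1/\ep)$, sampled from $\mu_\ep$, converge to those of $\mu$.

\item[c)] \emph{Entropy-dimension equality}: If the conditions in b) hold and $\mu$ is ergodic, Theorem~\ref{eq} gives
\begin{equation}\label{new}
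\lim_{\ep\to0}\frac{\cH(\mu_\ep)}{\log\ep}=n-\dim\mu .
\end{equation}
The conditions hold on all hyperbolic and Lorenz-like attractors (Theorem~\ref{lorenz}). They are necessary for \eqref{new} when $\mu$ is a chaotic, volume-contracting SRB measure in $\R^3$ (Theorem~\ref{three}). Examples \ref{ex1} and \ref{ex2} show that neither hyperbolicity nor the convergence of exponents can be dropped.
\end{enumerate}
\medskip

Weak convergence of random perturbations to SRB measures is known for hyperbolic attractors \cite{Kifer} and for sectional-Anosov flows \cite{MM}, and spectral methods give rates for Anosov maps \cite{GL}. Statement b) assumes no uniform hyperbolicity, domination or mixing. The dimension formula of \cite{LY88} concerns a different object, namely the sample measures at a fixed noise level.

Section 2 collects the hypotheses and the known results that we use. Section 3 proves b), and Section 4 proves a) and c).

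\section{Preliminary}

\subsection{Dissipation and stationary measures}
Write $L=\log(1/\ep)$ and $B_r=\{|x|\le r\}$. Let $B(\Sigma,r)$ be the closed $r$-neighborhood of a set $\Sigma$, and let $\vp^t$ be the flow of \eqref{ODE}. The system is \emph{dissipative} if $\vp^t$ is defined for all $t\ge0$ and a compact invariant set $\cA$ attracts all bounded sets. We always assume:

\medskip
\begin{itemize}
\item[{\bf H$^0$)}] System \eqref{ODE} is dissipative, \eqref{SDE} is non-explosive with an invariant probability measure $\mu_\ep$, and for some $R\ge3$,
\[
\lim_{\ep\to0}L\int_{|x|>R}\log|x|\,d\mu_\ep=0 .
\]
\end{itemize}
\medskip

The last condition is much weaker than the tail bound $\mu_\ep(|x|>r)\le e^{-r^p/\ep^2}$ assumed in \cite{LiYi}. Where stated, we also assume:

\medskip
\begin{itemize}
\item[{\bf H$^1$)}] $f$ and $\sigma$ are $C^\infty$, $\sigma\sigma^\top$ is uniformly positive definite, and $|f|+|D\sigma|\le C(1+|x|)^l$ for some $l\ge0$.
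\end{itemize}
\medskip

By {\bf H$^0$)} the measures $\mu_\ep$ are tight as $\ep\to0$. \emph{Throughout, $\ep\to0$ along a sequence for which $\mu_\ep$ converges weakly to a measure $\mu$.} Constants $C$ do not depend on $\ep$. We enlarge $R$ so that $\mu$ is supported in the interior of $B_R$. Fix a closed ball $\cK$ containing the $1$-neighborhood of $\bigcup_{t\ge0}\vp^t(B_{R+1})$, and fix $\Theta\ge1+\sup_{\cK}\|Df\|$.

Let $X_t$ be the solution of \eqref{SDE} with $X_0\sim\mu_\ep$. The inequalities of Gronwall and Doob give
\begin{equation}\label{doob}
\PP\big(X_0\in B_R,\ |X_T-\vp^T(X_0)|>r\big)\le CTe^{2\Theta T}\ep^2r^{-2},\qquad 0<r\le1 .
\end{equation}
In particular, $\mu$ is $\vp^t$-invariant.

\subsection{Lyapunov exponents and dimension}
Let $\alpha_1(A)\ge\dots\ge\alpha_n(A)$ be the singular values of a matrix $A$, and let $\wedge A$ be its action on the full exterior algebra. For $b\in\R$ put
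\[
\psi_b(A)=\sum_i(\log\alpha_i(A)-b)^+=\log\|\wedge(e^{-b}A)\| .
\]
Then $\psi_{b+b'}(AA')\le\psi_b(A)+\psi_{b'}(A')$. Moreover, $\psi_b(A)$ is the maximum of $\log\det(A|E)-b\dim E$ over subspaces $E$, where $\det(A|E)$ is the volume expansion on $E$.

By Oseledets' theorem, $t^{-1}\log\alpha_i(D\vp^t(x))\to\lambda_i(x)$ for $\mu$-a.e.\ $x$ and in $L^1(\mu)$. The signs of the exponents determine a splitting $E^u\oplus E^c\oplus E^s$, and we write $E^{cu}=E^u\oplus E^c$. The \emph{Lyapunov dimension} of $\mu$ is
\[
\dim_L\mu=\inf_{a>0}\int\sum_i\Big(1+\frac{\lambda_i}{a}\Big)^+d\mu .
\]
For ergodic $\mu$ this is the Kaplan--Yorke number $j+(\lambda_1+\dots+\lambda_j)/|\lambda_{j+1}|$, where $j\ge0$ is maximal with $\lambda_1+\dots+\lambda_j\ge0$. It equals $n$ if $j=n$.

We call $\mu$ \emph{hyperbolic} if there is $\lambda>0$ such that, for $\mu$-a.e.\ $x$, $E^c(x)=\R f(x)$ and all nonzero exponents have modulus greater than $\lambda$. A Lyapunov regular point of $\operatorname{supp}\mu$ with these properties is called \emph{typical}. Let $\Pi^s,\Pi^{cu}$ be the projections of the splitting $E^s\oplus E^{cu}$. For each $\eta'>0$ there is a finite measurable function $K$ on the typical points such that (see \cite{BP})
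\begin{equation}\label{temper}
\begin{aligned}
\|D\vp^{t-s}\Pi^s(\vp^sx)\|&\le K(x)e^{\eta's-\lambda(t-s)},&&0\le s\le t,\\
\|D\vp^{t-s}\Pi^{cu}(\vp^sx)\|&\le K(x)e^{\eta's},&&0\le t\le s .
\end{aligned}
\end{equation}
A hyperbolic measure is \emph{SRB} if it vanishes on every Borel set that meets each unstable manifold in a set of zero leaf volume. This includes the measures on linearly stable equilibria and cycles.

For diffeomorphisms, the next statement is due to Ledrappier \cite{Led87}. We include the argument because of the zero exponent.

\begin{pro}\label{exact}
Let $f$ be smooth and let $\mu$ be an ergodic hyperbolic SRB measure. Then $\log\mu(B(x,r))/\log r$ converges $\mu$-a.e., as $r\to0$, to a constant $\dim\mu$. If $n=3$ and $\lambda_1>\lambda_2=0>\lambda_3$, then $\dim\mu=2+\lambda_1/|\lambda_3|$.
\end{pro}

\begin{proof}
After cutting $f$ off far from $\cA$, we may regard $\vp^t$ as a flow on a torus. Fix $t>0$ for which the map $\vp^t$ is ergodic, and let $k=\dim E^{cu}$. By \cite[Part II]{LY85}, the conditional measures on stable manifolds have an a.e.\ constant pointwise dimension $\delta^s$, and the upper pointwise dimension of $\mu$ is at most $k+\delta^s$.

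For the lower bound, let $\Sigma$ be a small compact piece of a Pesin set. The local stable manifolds through $\Sigma$ form a lamination by uniformly Lipschitz graphs. Its holonomies are absolutely continuous, with uniformly bounded Jacobians between parallel flat transversals \cite{PS}. Being SRB and flow invariant, $\mu$ is a mixture of absolutely continuous measures on $k$-discs tangent to $E^{cu}$. So the projection of $\mu|_\Sigma$ along the lamination to a flat transversal has a density.

Let $\delta>0$. After removing a set of small measure from $\Sigma$, this density is bounded, and the conditional measures give at most $Cr^{\delta^s-\delta}$ to the part of $\Sigma$ in any $r$-ball. The leaves meeting an $r$-ball project to a set of volume at most $Cr^k$. Hence $\mu(\Sigma\cap B(x,r))\le Cr^{k+\delta^s-\delta}$, and the Besicovitch density theorem gives $\dim\mu=k+\delta^s$. In the three-dimensional case, the entropy formulas of \cite{LY85} read $\lambda_1=h_\mu(\vp^1)=\delta^s|\lambda_3|$.
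\end{proof}

\subsection{Stochastic flow}

\begin{lem}\label{flow}
Assume {\bf H$^1$)}. There is a random map $G(\tau,x)$, $\tau\in[1,2]$, $x\in\R^n$, such that $G(\tau,x)$ has the law of the solution of \eqref{SDE} at time $\tau$ started at $x$, and for each $\delta>0$,
\[
\PP\big(\|G-\vp\|_{C^2([1,2]\times\cK)}\le\ep^{1-\delta}\big)\ge1-C_\delta\,\ep .
\]
\end{lem}

\begin{proof}
Let $G(\tau,x)$ be the value at time $1$ of the solution of $dY=\tau f(Y)dt+\ep\sqrt\tau\sigma(Y)dW_t$, $Y_0=x$. Cut the coefficients off outside a large ball, and regard $\tau$ and $\ep$ as constant state variables. By \cite[\S4.6]{Kunita}, the solution is then smooth in $(\ep,\tau,x)$, and the supremum over $t\le1$ of its $C^3$ norm on a compact set has all moments. The mean value theorem in $\ep$ and Markov's inequality give the estimate, uniformly in $t\le1$. On the resulting event no solution starting in $\cK$ reaches the cut-off region.
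\end{proof}

Under {\bf H$^1$)} we realize the stationary process at integer times as $X_t=G_t(X_{t-1})$. Here the $G_t$ are independent copies of $G(1,\cdot)$, independent of $X_0$. Put
\[
J_{s,t}=DG_t(X_{t-1})\cdots DG_{s+1}(X_s).
\]
For a constant $M$, taken as large as needed, let $\Omega_\ep$ be the event that $X_t\in B_R$ and $\|G_t-\vp^1\|_{C^2(\cK)}\le\ep^{1/2}$ for all $t\le ML$. Then $\PP(\Omega_\ep)\to1$. We write $\Eb[\,\cdot\,]=\E[\,\cdot\,;\Omega_\ep]$. On $\Omega_\ep$ we have $\|J_{s,t}^{\pm1}\|\le e^{\Theta(t-s)}$. Since errors grow at most exponentially, there is $c_0>0$ such that on $\Omega_\ep$, for $0\le t-s\le c_0L$,
\begin{equation}\label{compare}
|X_t-\vp^{t-s}(X_s)|+\max_i\Big|\log\frac{\alpha_i(J_{s,t})}{\alpha_i(D\vp^{t-s}(X_s))}\Big|\le\ep^{1/4}.
\end{equation}

\subsection{Harnack inequality}
Under {\bf H$^1$)}, $u_\ep$ is a smooth positive solution of the stationary Fokker--Planck equation
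\begin{equation}\label{FPE}
\operatorname{div}\Big(\frac{\ep^2}2\mathbf a\nabla u-\mathbf bu\Big)=0,\qquad \mathbf a=\sigma\sigma^\top,\quad\mathbf b=f-\frac{\ep^2}2\operatorname{div}\mathbf a .
\end{equation}

\begin{lem}\label{harnack}
Assume {\bf H$^1$)}. Then $u_\ep(x)\le C\ep^{-2n}(1+|x|)^{ln}$ on $\R^n$, and $|\nabla\log u_\ep|\le C\ep^{-2}$ on $\cK$.
\end{lem}

\begin{proof}
Let $\rho=\ep^2(1+|x|)^{-l}$. The function $v(y)=u_\ep(x+\rho y)$ solves a uniformly elliptic equation in divergence form on $B_4$, with uniformly bounded coefficients. Harnack's inequality \cite[Theorem 8.20]{GT} gives $\sup_{B_1}v\le C\inf_{B_1}v\le C\rho^{-n}$. For $x\in\cK$ the coefficients are also uniformly smooth, so interior Schauder estimates give $|\nabla v(0)|\le Cv(0)$.
\end{proof}

\section{Concentration of stationary measures}

We measure the closeness of $\mu_\ep$ and $\mu$ at scale $r$ by
\[
\Delta_\ep(r)=\inf\PP(|X-Y|>r)=\sup_{\Sigma\text{ closed}}\big(\mu(\Sigma)-\mu_\ep(B(\Sigma,r))\big).
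\]
The infimum is over couplings of $X\sim\mu_\ep$ and $Y\sim\mu$, and the second equality is Strassen's theorem \cite{Strassen}.

\begin{thm}\label{conc}
Assume {\bf H$^0$)} and {\bf H$^1$)}, and let $\mu$ be hyperbolic. The following are equivalent.
\begin{enumerate}
\item[(i)] For all sufficiently small $c>0$, with $T=cL$,
\[
\liminf_{\ep\to0}\frac1T\int_{B_R}\psi_{\lambda T/2}(D\vp^T)\,d\mu_\ep\ge\chi:=\int\sum_i\Big(\lambda_i-\frac\lambda2\Big)^+d\mu .
\]
\item[(ii)] For all sufficiently small $c>0$, with $T=cL$, the law of the vector $(T^{-1}\log\alpha_i(D\vp^T))_i$ under $\mu_\ep$ converges to the law of $(\lambda_i)_i$ under $\mu$.
\item[(iii)] $\Delta_\ep(\ep^\alpha)\to0$ for some $\alpha>0$.
\item[(iv)] $\Delta_\ep(\ep^\alpha)\to0$ for every $\alpha\in(0,1)$.
\end{enumerate}
If these conditions hold, then $\mu$ is an SRB measure.
\end{thm}

The main implication is (i)$\Rightarrow$(iv). Using the past of the process, we decompose most of $\mu_\ep$ into smooth measures on discs of a fixed size, which converge to unstable discs of $\mu$. We then run both dynamics forward for a time of order $L$. This brings the two families of discs within distance $\ep^{1-\delta}$ of each other.

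The construction of discs is in the spirit of the hyperbolic times of \cite{ABV}. The principle that convergence of exponents gives uniform hyperbolicity on sets of large measure appears, for invariant measures of a diffeomorphism, in \cite{BCS}. The hypotheses of Theorem~\ref{conc} are in force in the rest of this section, and we take $\Theta\ge\lambda$.

\subsection{Shadowing with control of volume}
Let $0\le k\le n$, $V_0=\R^k$ and $V_1=\dots=V_S=\R^n$. Lebesgue measure on $\R^0$ is the unit mass. Let $A_t:V_t\to V_{t+1}$ and $P:\R^n\to\R^k$ be linear maps such that $\mathsf M=PA_{S-1}\cdots A_0$ is invertible. Then the problem
\begin{equation}\label{linear}
\xi_{t+1}=A_t\xi_t+w_t\quad(0\le t<S),\qquad P\xi_S=v
\end{equation}
has a unique solution, which we write as $\xi_t=\Gamma_tv+\sum_s\Gamma_{ts}w_s$. Given $\rho_t>0$, put $\|\xi\|=\max_t|\xi_t|/\rho_t$ and $b=\max_t\|\Gamma_t\|/\rho_t$.

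\begin{lem}\label{shadow}
For $0\le s<S$, let $g_s$ be a $C^1$ map from the closed $\rho_s$-ball of $V_s$ to $V_{s+1}$. Suppose that for all $s$ and $t$,
\begin{gather}
|g_s(0)|\le K\rho_s^2,\qquad\|Dg_s(0)-A_s\|\le K\rho_s,\qquad\Lip(Dg_s)\le K,\label{sh1}\\
3K\|\Gamma_{ts}\|\rho_s^2\le c_s\rho_t,\qquad\text{where }\ \sum_sc_s\le\kappa\le\frac18.\label{sh2}
\end{gather}
Let $U$ be the set of $z\in\R^k$ whose orbit $\xi_0=z$, $\xi_{t+1}=g_t(\xi_t)$ satisfies $\|\xi\|<1$, and let $h(z)=P\xi_S$.
\begin{enumerate}
\item[(a)] The map $h$ is injective on $U$, and $e^{-2n\kappa}\le|\det Dh/\det\mathsf M|\le e^{2n\kappa}$.
\item[(b)] The set $h(U)$ contains the ball $\{b|v|\le\kappa\}$. On this ball the orbit $\xi(v)$ of $h^{-1}(v)$ satisfies $\|\xi\|\le2\kappa$, $\|D\xi\|\le2b$ and $\Lip(D\xi)\le b^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\mathcal N(\xi)_t=\sum_s\Gamma_{ts}(g_s(\xi_s)-A_s\xi_s)$. On the unit ball, each of $\|\mathcal N\|$, $\|D\mathcal N\|$ and $\Lip(D\mathcal N)$ is at most $\kappa$. The orbits with $P\xi_S=v$ are the fixed points of $\xi\mapsto\Gamma v+\mathcal N(\xi)$, where $\Gamma v=(\Gamma_tv)_t$. The contraction principle and the formula $D\xi=(I-D\mathcal N)^{-1}\Gamma$ give injectivity and (b).

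The linear map $\xi\mapsto((\xi_{t+1}-A_t\xi_t)_t,P\xi_S)$ has determinant $\pm\det\mathsf M$, as one sees by eliminating $\xi_1,\dots,\xi_S$. If each $A_t$ is replaced by the derivative of $g_t$ along an orbit, the determinant becomes $\pm\det Dh$. Hence $|\det Dh/\det\mathsf M|=|\det(I-D\mathcal N)|$. After conjugation by $\operatorname{diag}(\rho_t)$, the block $(t,s)$ of $D\mathcal N$ has norm at most $c_s$, with $c_S=0$. So $|\operatorname{tr}(D\mathcal N)^m|\le n\kappa^m$, and $|\log\det(I-D\mathcal N)|\le2n\kappa$.
\end{proof}

\subsection{Expansion over logarithmic times}
Put $\eta=\lambda/10$ and $\psi(s,t)=\psi_{5\eta(t-s)}(J_{s,t})$. This quantity is subadditive, and it lies in $[0,n\Theta(t-s)]$ on $\Omega_\ep$. For a fixed integer $N$, uniformly in $s$,
\begin{equation}\label{chiN}
\frac1N\Eb\,\psi(s,s+N)\to\chi_N:=\frac1N\int\psi_{5\eta N}(D\vp^N)\,d\mu ,
\end{equation}
and $\chi_N\to\chi$ as $N\to\infty$.

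For an invertible matrix $A$ and a subspace $E$, define the defect
\[
\partial(A,E)=\psi_{5\eta N}(A)-\log\det(A|E)+5\eta N\dim E\ge0 .
\]
Call $(A,E)$ \emph{good} if $\partial(A,E)\le\eta N$ and $A$ has no singular value in $[e^{\eta N},e^{10\eta N}]$. In that case exactly $k=\dim E$ singular values exceed $e^{5\eta N}$, because otherwise the defect would exceed $4\eta N$. Thus $\det(A|E)\ge e^{-\eta N}\alpha_1\cdots\alpha_k$. Writing $A/E$ for the induced map $\R^n/E\to\R^n/AE$, we get
\[
\|(A|E)^{-1}\|\le\frac{\alpha_1\cdots\alpha_{k-1}}{\det(A|E)}\le e^{-9\eta N},\qquad
\|A/E\|\le\frac{\alpha_1\cdots\alpha_{k+1}}{\det(A|E)}\le e^{2\eta N}.
\]

Let $A_t=J_{t_0+tN,\,t_0+(t+1)N}$ for some integer $t_0\ge0$. Given a subspace $E_0$, let $E_{t+1}=A_tE_t$. Call $t$ \emph{bad} if $(A_t,E_t)$ is not good. If $[t,s)$ contains $m$ bad times, then on $\Omega_\ep$,
\begin{equation}\label{prod}
\begin{aligned}
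\|(A_{s-1}\cdots A_t|E_t)^{-1}\|&\le e^{-9\eta N(s-t)+2\Theta Nm},\\
\|A_{s-1}\cdots A_t/E_t\|&\le e^{2\eta N(s-t)+2\Theta Nm}.
\end{aligned}
\end{equation}

\begin{lem}\label{bad}
There are numbers $\omega_N\to0$ with the following property. Suppose that the integers $t_0,S$ and the random subspace $E_0$, all depending on $\ep$, satisfy $t_0+SN\le ML$ and
\[
\liminf_{\ep\to0}\frac1{SN}\Eb\big[\log\det(A_{S-1}\cdots A_0|E_0)-5\eta SN\dim E_0\big]\ge\chi .
\]
Then $\limsup_{\ep\to0}S^{-1}\Eb\,\#\{t<S:t\text{ is bad}\}\le\omega_N$.
\end{lem}

\begin{proof}
Determinants are multiplicative. So by \eqref{chiN}, the average of $\Eb\,\partial(A_t,E_t)$ over $t<S$ is at most $N(\chi_N-\chi)+o(1)$. By Markov's inequality and weak convergence, we may take
\[
\omega_N=\frac{\chi_N-\chi}\eta+\mu\{x:\ \alpha_i(D\vp^N(x))\in[e^{\eta N},e^{10\eta N}]\text{ for some }i\}.
\]
This tends to $0$ because $\mu$ is hyperbolic.
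\end{proof}

Condition (i) concerns small multiples of $L$. We pass to large multiples by a simple form of the avalanche principle of Goldstein and Schlag \cite{GS}.

\begin{lem}\label{aval}
Assume {\rm(i)}, and let $T=\lfloor cL\rfloor$ with $c>0$ small. Then for every fixed integer $m$, $\Eb\,\psi(0,mT)\ge\chi mT-o(L)$.
\end{lem}

\begin{proof}
Let $\mathsf B_j=\wedge(e^{-5\eta T}J_{jT,(j+1)T})$. We have
\[
\Eb\log\|\mathsf B_j\|=\chi T+o(L),\qquad\Eb\log\|\mathsf B_{j+1}\mathsf B_j\|=2\chi T+o(L).
\]
The lower bounds follow from (i), \eqref{compare} and stationarity. The upper bounds follow from subadditivity and \eqref{chiN}. Hence for each $\delta>0$, with probability tending to one,
\begin{equation}\label{av1}
\|\mathsf B_{j+1}\mathsf B_j\|\ge\ep^\delta\|\mathsf B_{j+1}\|\|\mathsf B_j\| .
\end{equation}

Apply Lemma~\ref{bad} with $t_0=jT$, $S=\lfloor T/N\rfloor$ and a maximizing subspace $E_0$. With probability at least $1-2\Theta\omega_N/\eta-o(1)$, the proportion of bad times is at most $\eta/(2\Theta)$. By \eqref{prod}, $J_{jT,(j+1)T}$ then has $\dim E_0$ singular values above $e^{8\eta T}/C_N$, and the others are below $C_Ne^{3\eta T}$. Since $N$ is arbitrary, with probability tending to one,
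\begin{equation}\label{av2}
\alpha_2(\mathsf B_j)\le e^{-\eta T}\|\mathsf B_j\| .
\end{equation}

Now let $\mathsf A,\mathsf B,\mathsf C$ be matrices of norm one with $\|\mathsf{CB}\|\ge q$, $\|\mathsf{BA}\|\ge q$ and $\alpha_2(\mathsf B)\le q^2/8$. Let $\mathsf B'$ be the best rank-one approximation of $\mathsf B$. Then $\|\mathsf{CB'A}\|=\|\mathsf{CB'}\|\|\mathsf{B'A}\|\ge q^2/4$, so $\|\mathsf{CBA}\|\ge q^2/8$.

Apply this inductively to the normalizations of $\mathsf B_{j-1}\cdots\mathsf B_0$, $\mathsf B_j$ and $\mathsf B_{j+1}$. If $\delta$ is small in terms of $m$ and $c\eta$, then \eqref{av1} and \eqref{av2} give
\[
\|\mathsf B_j\cdots\mathsf B_0\|\ge q_j\|\mathsf B_j\|\|\mathsf B_{j-1}\cdots\mathsf B_0\|\quad(1\le j<m),
\]
where $q_1=\ep^\delta$ and $q_{j+1}=q_j^2/8$. So $\psi(0,mT)\ge\sum_{j<m}\log\|\mathsf B_j\|-2^m\delta L-C$ with probability tending to one. Take expectations and let $\delta\to0$.
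\end{proof}

\subsection{Decomposition into discs}
A \emph{disc} is a $C^1$ map $\gamma:[0,1]^k\to B_{R+1}$ with $0\le k\le n$. Let $\nu_\gamma$ be the image of Lebesgue measure under $\gamma$. Let $Z(\gamma)$ be the set of $z$ such that $\gamma(z)$ is typical and $D\gamma(z)$ is an isomorphism onto $E^u(\gamma(z))$. We also allow the empty disc, as an isolated point of the space of discs, with $\nu_\gamma=0$ and $Z(\gamma)=\emptyset$. The Lebesgue measure of a set $Z$ is denoted by $|Z|$.

\begin{pro}\label{discs}
Assume {\rm(i)} and let $\zeta\in(0,1)$. Along a subsequence there are random discs $\gamma_\ep$ and $\gamma$, uniformly bounded in $C^{1,1}$, such that $\gamma_\ep\to\gamma$ in $C^1$ almost surely and
\[
\E\,\nu_{\gamma_\ep}\le(1+\zeta)\mu_\ep,\qquad\E\,\nu_\gamma\le(1+\zeta)\mu,\qquad\E|Z(\gamma)|\ge1-\zeta .
\]
When nonempty, $\gamma$ is an embedding whose image is contracted exponentially by the backward flow.
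\end{pro}

\begin{proof}
\emph{Step 1: choice of a time.} Take $T$ as in Lemma~\ref{aval} and $m$ with $mc\ge14/\lambda$. Let $N$ be large and put $S^*=\lfloor mT/N\rfloor$. Let $O,O'$ be Haar distributed orthogonal matrices, independent of each other and of the process. Let $W_k$ be spanned by the first $k$ columns of $O$, and let $P_k$ consist of the first $k$ rows of $O'$.

Take $t_0=0$ and $E_0=W_k$, where $k$ is the number of singular values of $J_{0,S^*N}$ above $e^{5\eta S^*N}$. The ratio $\det(J_{0,S^*N}|W_k)/(\alpha_1\cdots\alpha_k)$ is at least the modulus of a $k\times k$ minor of a Haar matrix, whose logarithm is integrable. So Lemma~\ref{aval} shows that Lemma~\ref{bad} applies to $S^*$ and $E_0$.

Let $\beta=\eta/(2\Theta)$. Call $S\le S^*$ \emph{admissible} if, for each $j\le S$, the interval $[S-j,S)$ contains at most $\beta j$ bad times. The number of inadmissible $S$ is at most $\beta^{-1}$ times the number of bad times. To see this, take the largest inadmissible $S$ and a corresponding $j$, discard $(S-j,S]$, and repeat. Hence there is a deterministic $S\in[S^*/2,S^*]$ that is inadmissible with probability at most $2\omega_N/\beta+o(1)$. Note that $NS\ge6L/\lambda$ for small $\ep$.

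Let $\mathcal G$ be the event that $\Omega_\ep$ holds, $S$ is admissible, and $\|(P_k|E_S)^{-1}\|\le K_1$. Since $O'$ is independent of $E_S$, we have $\PP(\mathcal G)\ge1-\zeta/2$ if $N$ and $K_1$ are large and $\ep$ is small.

\emph{Step 2: a disc through the orbit.} Work on $\mathcal G$. Let $\Phi_t=G_{(t+1)N}\circ\dots\circ G_{tN+1}$ and $d_t=N(S-t)$. We apply Lemma~\ref{shadow} with $V_0=W_k\cong\R^k$, $P=P_k$,
\[
g_t(\xi)=\Phi_t(X_{tN}+\xi)-X_{(t+1)N},\qquad\rho_t=\theta e^{-5\eta d_t},\quad 0<\theta<1 .
\]
Condition \eqref{sh1} holds with $K=K(N)$. By admissibility, the two norms in \eqref{prod} are at most $e^{-8\eta(d_t-d_s)+\eta d_s}$ and $e^{3\eta d_t}$, respectively. In particular $\|\Gamma_t\|\le K_1e^{-8\eta d_t}$, so $b\le K_1/\theta$.

Consider \eqref{linear} with $v=0$ and a single unit source $w_s$. Split $\xi_t=\xi_t'+\xi_t''$ along $E_t\oplus E_t^\perp$. Then $\xi''_t=0$ for $t\le s$, and $|\xi_t''|\le e^{3\eta d_s}$ for $t>s$. Consequently $\xi'_{t+1}-A_t\xi'_t$ vanishes for $t<s$ and has norm at most $Ce^{3\eta d_s}$ for $t\ge s$. The latter bound also holds for $\xi'_S=-(P_k|E_S)^{-1}P_k\xi''_S$. Solving backward for $\xi'$ and summing a geometric series, we obtain
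\[
\|\Gamma_{ts}\|\le Ce^{4\eta d_s}e^{-8\eta(d_t-d_s)^+},\qquad C=C(N,K_1).
\]
So we may take $c_s=C\theta e^{-\eta d_s}$ in \eqref{sh2}.

Fix $\kappa\le1/8$ with $e^{5n\kappa}\le1+\zeta$. Then fix $\theta$, independent of $\ep$, so small that $\sum c_s\le\kappa$ and that the singular values of $D\Phi_{S-1}$ vary by a factor less than $e^{\eta N}$ on $\theta$-balls centered in $B_R$.

\emph{Step 3: disintegration.} For each $k$, divide $\R^k$ by a grid into open cubes of diameter at most $\kappa\theta/K_1$. Condition on $O,O',G_1,\dots,G_{SN}$, and suppose these maps satisfy the bound in the definition of $\Omega_\ep$. A \emph{plaque} is the image of a $C^1$ map $p$ from one of the cubes into a translate of $W_k$, for some $k$, such that the maps $p_t=\Phi_{t-1}\circ\dots\circ\Phi_0\circ p$ take values in $B_{R+1}$ and:
\begin{enumerate}
\item $P_k\circ p_S$ is the identity;
\item $\|Dp_t\|\le2K_1e^{-5\eta d_t}$ for all $t$, and $\Lip(Dp_S)\le K_1^2/\theta$;
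\item $(u_\ep\circ p)|\det Dp|$ varies by a factor at most $1+\zeta$;
\item along $p_{S-1}$, the matrix $D\Phi_{S-1}$ has $k$ singular values $\ge e^{9\eta N}$ and $n-k$ singular values $\le e^{2\eta N}$.
\end{enumerate}

Almost surely on $\mathcal G$, the point $X_0$ lies in a plaque. Indeed, $P_kX_{SN}$ lies in an open cube because $X_0$ has a density and $h$ is a local diffeomorphism. Lemma~\ref{shadow}(b) gives a map $p$ on this cube satisfying (1) and (2). Property (3) follows from Lemmas \ref{shadow}(a) and \ref{harnack}, since $\rho_0\le\ep^3$. Property (4) holds because the time $S-1$ is not bad.

Two plaques that meet have the same $k$ by (4), hence the same affine plane, and the same cube by (1). They then coincide, being continuous inverse branches of a local diffeomorphism over a connected set. So the plaques are disjoint. By Fubini's theorem, given the plaque containing $X_0$, the point $P_kX_{SN}$ has a density proportional to the function in (3).

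Let $\gamma_\ep$ be the map $p_S$ of this plaque, rescaled and extended to $[0,1]^k$. Let $\gamma_\ep$ be empty if $X_0$ lies in no plaque. Since $X_{SN}\sim\mu_\ep$, property (3) gives $\E\,\nu_{\gamma_\ep}\le(1+\zeta)\mu_\ep$.

\emph{Step 4: the limit.} By (2), the discs $\gamma_\ep$ lie in a $C^1$-compact set. By the theorems of Prokhorov and Skorokhod, we may assume that $\gamma_\ep\to\gamma$ almost surely along a subsequence. Then $\E\,\nu_\gamma\le(1+\zeta)\mu$, and $\gamma$ is nonempty with probability at least $1-\zeta/2$. By (1) it is an embedding.

For fixed $j$, the rescaled maps $p_{S-j}$ converge uniformly to $\vp^{-jN}\circ\gamma$. Hence $\Lip(\vp^{-jN}\circ\gamma)\le Ce^{-5\eta Nj}$. So $D\gamma(z)$ maps into $E^u(y)$ whenever $y=\gamma(z)$ is typical. By (4), $k$ is the number of singular values of $D\vp^N(\vp^{-N}y)$ above $e^{5\eta N}$. If $N$ was chosen large enough, this number equals $\dim E^u(y)$ outside a set of $\mu$-measure $\zeta/4$. Therefore $\E|Z(\gamma)|\ge1-\zeta/2-(1+\zeta)\zeta/4\ge1-\zeta$.
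\end{proof}

\subsection{Concentration near the limit measure}
Fix $\delta\in(0,1/2)$, and put
\[
r=\ep^{1-\delta},\qquad\bar\ep=\ep^{1-\delta/2},\qquad T=\lceil L/\lambda\rceil .
\]
The next lemma is deterministic.

\begin{lem}\label{match}
Let $\gamma_\ep,\gamma:[0,1]^k\to\R^n$ be bounded in $C^{1,1}$, with $\gamma_\ep\to\gamma$ in $C^1$. Let $Z$ be a measurable set of points $z$ such that $\gamma(z)$ is typical and $D\gamma(z)$ is an isomorphism onto $E^{cu}(\gamma(z))$. For each $\ep$, let $G_1,\dots,G_T$ be maps with $\|G_t-\vp^1\|_{C^2(\cK)}\le\bar\ep$, and put
\[
F_\ep=G_T\circ\dots\circ G_1\circ\gamma_\ep,\qquad F=\vp^T\circ\gamma .
\]
Then for any closed sets $\Sigma_\ep$,
\[
|Z\cap F^{-1}(\Sigma_\ep)|\le|F_\ep^{-1}(B(\Sigma_\ep,r))|+o(1).
\]
\end{lem}

\begin{proof}
Let $S=T+1$ and $\eta'=\delta\lambda/8$. For $z\in Z$ put $y_0=z$ and $A_0=D\gamma(z)$. For $t\ge1$ put $y_t=\vp^{t-1}(\gamma(z))$ and $A_t=D\vp^1(y_t)$. Let $P=\Pi^{cu}(y_S)$, with its range identified isometrically with $\R^k$. Then $\mathcal J(z):=|\det\mathsf M|$ is the $k$-dimensional Jacobian of $F$ at $z$.

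For $t>s$, $\Gamma_{ts}w$ is the forward image of $\Pi^sw$. For $t\le s$, it is the backward image of $-\Pi^{cu}w$. So \eqref{temper} gives
\[
\|\Gamma_{ts}\|\le K_2e^{\eta's-\lambda(t-s)^+},\qquad\|\Gamma_t\|\le K_2e^{\eta'S},
\]
with $K_2$ depending on $z$ but not on $\ep$. After discarding a subset of $Z$ of arbitrarily small measure, we may assume that $K_2$ is constant and that $Z$ has positive distance from the boundary of the cube.

Let $\rho_t=\max(\theta e^{-\lambda t/2},\bar\ep^{1/2})$ with $\theta$ small. We use Lemma~\ref{shadow} for two sequences of maps. The \emph{perturbed} maps are $g_t(\xi)=G_t(y_t+\xi)-y_{t+1}$, with $G_0=\gamma_\ep$. The \emph{unperturbed} maps are defined in the same way from $\gamma,\vp^1,\dots,\vp^1$. For small $\ep$ both satisfy \eqref{sh1}, with $K$ independent of $\theta$, $z$ and $\ep$.

In \eqref{sh2} we may take $c_s=Ce^{\eta's}\rho_s$. Since $e^{\eta'S}\le C\ep^{-\delta/8}$, we have $\sum c_s\le C\theta+o(1)$ and $br\to0$. Thus any prescribed $\kappa\in(0,1/8]$ is allowed once $\theta$ is small. Moreover, every orbit of either kind with $\|\xi\|<1$ satisfies, for small $\ep$,
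\begin{equation}\label{stable}
|\xi_S-P\xi_S|\le3K\sum_s\|\Gamma_{Ss}\|\rho_s^2\le CSe^{\eta'S}(e^{-\lambda S}+\bar\ep)\le\kappa r .
\end{equation}

Let $V(z)$ be the set of $z'$ such that the perturbed orbit with $\xi_0=z'-z$ satisfies $\|\xi\|<1/2$ and $|\xi_S|=|F_\ep(z')-F(z)|\le r$. By Lemma~\ref{shadow}(b) and \eqref{stable}, every $v$ with $|v|\le(1-\kappa)r$ equals $P\xi_S$ for such an orbit. Writing $v_k$ for the volume of the unit ball of $\R^k$, Lemma~\ref{shadow}(a) gives
\begin{equation}\label{lower}
|V(z)|\ge e^{-2n\kappa}v_k(1-\kappa)^kr^k/\mathcal J(z).
\end{equation}

Now fix $z'$, and suppose that $Z'=\{z\in Z:z'\in V(z)\}$ is nonempty. Choose $z_0\in Z'$ with $\sup_{Z'}\mathcal J\le e^\kappa\mathcal J(z_0)$, and use the unperturbed maps based at $z_0$. By the triangle inequality, $Z'-z_0\subset U$. By \eqref{stable}, $h(Z'-z_0)$ lies in the intersection of a $k$-plane with the ball of radius $(1+\kappa)r$ about $F_\ep(z')-F(z_0)$. Lemma~\ref{shadow}(a) gives
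\[
\int_{Z'}\mathcal J(z)\,dz\le e^{(2n+1)\kappa}v_k(1+\kappa)^kr^k .
\]
Together with \eqref{lower}, this yields $\int_{Z'}|V(z)|^{-1}dz\le e^{C_n\kappa}$.

If $F(z)\in\Sigma_\ep$, then $V(z)\subset F_\ep^{-1}(B(\Sigma_\ep,r))$. So by Fubini's theorem,
\[
|Z\cap F^{-1}(\Sigma_\ep)|=\int_{Z\cap F^{-1}(\Sigma_\ep)}\int_{V(z)}\frac{dz'\,dz}{|V(z)|}\le e^{C_n\kappa}|F_\ep^{-1}(B(\Sigma_\ep,r))| .
\]
Since $\kappa$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conc}]
The implications (iv)$\Rightarrow$(iii) and (ii)$\Rightarrow$(i) are immediate. For (iii)$\Rightarrow$(ii), let $y\in B_R$, $|x-y|\le\ep^\alpha$, and let $c$ be small. The logarithms of the singular values of $D\vp^T(x)$ and $D\vp^T(y)$ differ by at most $\ep^\alpha e^{CT}=o(1)$. Now apply Oseledets' theorem to $y$.

Assume (i), and suppose that (iv) fails. Then there are $\delta\in(0,1/2)$, $\zeta\in(0,1)$ and closed sets $\Sigma_\ep$ such that, along a subsequence,
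\begin{equation}\label{contra}
\mu(\Sigma_\ep)-\mu_\ep(B(\Sigma_\ep,r))\ge4\zeta .
\end{equation}
Apply Proposition~\ref{discs} to this subsequence. For each $\ep$ take new independent maps $G,G_1,\dots,G_T$ as in Section 2.3, independent of the discs. With probability tending to one, all of them are $\bar\ep$-close in $C^2$ to their deterministic counterparts. For $\tau\in[1,2]$ put
\[
\hat\gamma_\ep(z,\tau)=G(\tau,\gamma_\ep(z)),\qquad\hat\gamma(z,\tau)=\vp^\tau(\gamma(z)),\qquad\hat Z=Z(\gamma)\times[1,2],
\]
and define $F_\ep,F$ from $\hat\gamma_\ep,\hat\gamma$.

Fix a realization, and consider those $\ep$ for which the maps are $\bar\ep$-close. Typical equilibria are hyperbolic, so there are countably many of them. Unless the disc $\gamma$ is a single equilibrium, it follows that $f(\gamma(z))\ne0$ for a.e.\ $z\in Z(\gamma)$. Then $D\hat\gamma$ is an isomorphism onto $E^u\oplus\R f=E^{cu}$ a.e.\ on $\hat Z$, and Lemma~\ref{match} applies. If $\gamma$ is a single equilibrium, the lemma applies with $k=0$ for each fixed $\tau$. By the reverse Fatou lemma and the invariance of $\mu_\ep$,
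\begin{align*}
\E|\hat Z\cap F^{-1}(\Sigma_\ep)|&\le\E|F_\ep^{-1}(B(\Sigma_\ep,r))|+o(1)\\
&\le(1+\zeta)\mu_\ep(B(\Sigma_\ep,r))+o(1).
\end{align*}
The measure $\Sigma\mapsto\E|\hat Z\cap F^{-1}(\Sigma)|$ is at most $(1+\zeta)\mu$ and has mass at least $1-\zeta$. So the left side is at least $\mu(\Sigma_\ep)-2\zeta$. This contradicts \eqref{contra}.

Finally, let $\Sigma$ meet every unstable manifold in a null set. A disc $\gamma$ with $Z(\gamma)\neq\emptyset$ lies in an unstable manifold of the same dimension, so $\E|Z(\gamma)\cap\gamma^{-1}(\Sigma)|=0$. As above, this gives $\mu(\Sigma)\le2\zeta$ for every $\zeta$. Hence $\mu$ is SRB.
\end{proof}

\section{Entropy-dimension relationship}

\subsection{Entropy at a given scale}
Partition $\R^n$ by the grid of cubes of side $r$, and let $[x]_r$ be the cube containing $x$. Let $H(\nu;r)$ be the Shannon entropy of this partition for a probability measure $\nu$. Put $I_r(x)=-\log\mu_\ep([x]_r)$, so that $H(\mu_\ep;r)=\E I_r(X_0)$. Counting intersections of cubes gives
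\begin{equation}\label{scales}
-C\le H(\nu;r')-H(\nu;r)\le n\log(r/r')+C,\qquad r'\le r .
\end{equation}

For a discrete random variable $Y$, let $\imath(Y)$ be minus the logarithm of the probability of the value taken by $Y$. If $Y'$ is also discrete and $q(\cdot\,|\,y)$ is a probability vector for each $y$, then
\begin{equation}\label{code}
\E\big(\imath(Y')-\imath(Y)+\log q(Y'|Y)\big)^+\le1 .
\end{equation}
Indeed, $\imath(Y')\le\imath(Y,Y')$, so the exponential of the bracket has mean at most one.

Let $q_r(Q)$ be the mass of the cube $Q$ under the probability density proportional to $(1+|x|)^{-n-1}$. Let $X$ have law $\mu_\ep$ or $\mu$. By {\bf H$^0$)}, for $\ep\le r\le1$ and any event $\mathcal B$,
\begin{equation}\label{tail}
\E\big[-\log q_r([X]_r);\mathcal B\big]\le C+nL\,\PP(\mathcal B).
\end{equation}

\begin{lem}\label{diff}
We have $\cH(\mu_\ep)\le H(\mu_\ep;\ep)-nL$. Under {\bf H$^1$)}, the two sides differ by $O(1)$.
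\end{lem}

\begin{proof}
Write $u=u_\ep$, and let $u_Q$ be its mean on an $\ep$-cube $Q$. The difference of the two sides is $\sum_Q\int_Qu\log(u/u_Q)\,dx$. Each term is nonnegative by Jensen's inequality.

Assume {\bf H$^1$)}. The cubes not contained in $B_{R+1}$ contribute at most $\int_{|x|>R}(\log^+u+I_\ep)\,d\mu_\ep$. This is $O(1)$ by Lemma~\ref{harnack}, {\bf H$^0$)}, \eqref{tail}, and \eqref{code} with constant $Y$. By the logarithmic Sobolev inequality on a cube, the other cubes contribute at most $C\ep^2\int_{B_{R+1}}|\nabla u|^2/u\,dx$.

We bound this Fisher information in the usual way (cf.\ \cite{BKR}). Let $\phi\ge0$ be a smooth function equal to $1$ on $B_{R+1}$ and supported in $B_{R+2}$. Testing \eqref{FPE} with $\phi\log u$ gives
\begin{align*}
\frac{\ep^2}2\int\phi\,\frac{\mathbf a\nabla u\cdot\nabla u}u={}&-\int u\operatorname{div}(\phi\mathbf b)+\int u\log u\ \mathbf b\cdot\nabla\phi\\
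&+\frac{\ep^2}2\int(u\log u-u)\operatorname{div}(\mathbf a\nabla\phi).
\end{align*}
The right side is $O(1)$, because $u|\log u|\le1+CLu$ on $B_{R+2}$ and $L\mu_\ep(|x|>R)\to0$.
\end{proof}

\subsection{The entropy-dimension inequality}

\begin{thm}\label{ineq}
If {\bf H$^0$)} holds, then
\[
\liminf_{\ep\to0}\frac{\cH(\mu_\ep)}{\log\ep}\ge n-\dim_L\mu .
\]
\end{thm}

The proof rests on two lemmas. They adapt the covering of ellipsoids used by Douady and Oesterl\'e \cite{DO} and by Ledrappier \cite{Led81} for deterministic systems. The point is that the covering remains valid at every scale above the noise.

\begin{lem}\label{step}
Let $T,b>0$ and $\ep\le r'=re^{-b}<r\le1$. Suppose that
\[
|\vp^T(y)-\vp^T(x)-D\vp^T(x)(y-x)|\le r'
\]
for all $x,y\in B_R$ with $|x-y|\le\sqrt n\,r$, and that
\[
\PP\big(X_0\in B_R,\ |X_T-\vp^T(X_0)|>r'\big)\le1/L .
\]
Put $\Psi=\mathbf 1_{B_R}\psi_{-b}(D\vp^T)$. Then
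\[
\E\big(I_{r'}(X_T)-I_r(X_0)-\Psi(X_0)\big)^+\le C,
\]
where $C$ is independent of $T$, $b$, $r$ and $\ep$.
\end{lem}

\begin{proof}
For each $r$-cube $Q$ meeting $B_R$, let $x_Q$ minimize $\Psi$ on $\bar Q\cap B_R$. Consider the $2r'$-neighborhood of the ellipsoid $\vp^T(x_Q)+D\vp^T(x_Q)B_{\sqrt nr}$. It meets at most $Ce^{\Psi(x_Q)}$ cubes of side $r'$. Outside an event of probability at most $2/L$, $X_T$ lies in one of the cubes associated in this way with $Q=[X_0]_r$.

Let $q(\cdot\,|\,Q)$ be the average of $q_{r'}$ and the uniform distribution on these cubes. For all other $Q$, let $q(\cdot\,|\,Q)=q_{r'}$. Apply \eqref{code}, and use \eqref{tail} on the exceptional event.
\end{proof}

\begin{lem}\label{incr}
Let $d=\dim_L\mu$.
\begin{enumerate}
\item[(a)] If $0\le\alpha<\beta\le1$, then $H(\mu_\ep;\ep^\beta)-H(\mu_\ep;\ep^\alpha)\le(\beta-\alpha)dL+o(L)$.
\item[(b)] If $\mu$ is ergodic and $0<\beta<1$, then $\E(I_{\ep^\beta}(X_0)-\beta dL)^+=o(L)$.
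\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{scales} we may assume $\beta<1$. Fix $a,T>0$ and let $b=aT$. By the uniform continuity of $D\vp^T$ on $B_R$ and by \eqref{doob}, there is $r_*\in(0,1]$ such that Lemma~\ref{step} applies for small $\ep$ whenever $\ep^\beta\le r'<r\le r_*$.

Let $r_j=\ep^\beta e^{(m-j)aT}$ for $0\le j\le m$, where $m$ is maximal with $r_0\le\min(\ep^\alpha,r_*)$. Then $m=(\beta-\alpha)L/(aT)+O(1)$. Apply Lemma~\ref{step} on consecutive time intervals and add:
\[
\E\Big(I_{\ep^\beta}(X_{mT})-I_{r_0}(X_0)-\sum_{j<m}\Psi(X_{jT})\Big)^+\le Cm .
\]
By \eqref{scales}, $\E I_{r_0}(X_0)=H(\mu_\ep;\ep^\alpha)+O(1)$, which is $O(1)$ when $\alpha=0$.

Divide by $L$, let $\ep\to0$, and then let $T\to\infty$. The term $Cm/L$ disappears, and $\E\Psi(X_0)/(aT)$ tends to $d(a)=\int\sum_i(1+\lambda_i/a)^+d\mu$. If $\mu$ is ergodic, then also $\E|\Psi(X_0)/(aT)-d(a)|\to0$. Taking the infimum over $a$ gives (a) and (b).
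\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
By Lemma~\ref{diff}, $\cH(\mu_\ep)/\log\ep\ge n-H(\mu_\ep;\ep)/L$. Apply Lemma~\ref{incr}(a) with $\alpha=0$ and $\beta=1$.
\end{proof}

\begin{rem}
Theorem~\ref{ineq} contains \cite[Theorem 4.1]{LiYi}. The strong Lyapunov function $W$ used there is $C^2$ and comparable to $\operatorname{dist}^2(\cdot,\cA)$, and it satisfies $f\cdot\nabla W\le-\gamma_0|\nabla W|^2$ \cite[Lemma 3.2]{LiYi}. The set of minimizers of a $C^2$ function with quadratic growth is a $C^1$ manifold without boundary \cite{RB}. A global attractor in $\R^n$ is a nested intersection of closed topological balls, so it has the \v Cech cohomology of a point. Hence $\cA$ is a point. (Criscitiello, Rebjock and Boumal used a similar argument for gradient flows.) The Hessian of $W$ then shows that this point is linearly stable, so $d=\dim_L\mu=0$.
\end{rem}

\begin{ex}\label{ex1}
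Let $n=1$, $f(x)=-x^3$ and $\sigma=1$. Then $u_\ep$ is proportional to $e^{-x^4/(2\ep^2)}$, and $\cH(\mu_\ep)=\frac12\log\ep+\mathrm{const}$. Here $\cA=\{0\}$ and $\mu=\delta_0$, so both \eqref{old} and \eqref{new} fail. Conditions (ii) and (iii) of Theorem~\ref{conc} hold, but (iv) does not. So hyperbolicity cannot be dropped there.

Now take $f=-U'$, where $U=e^{-1/x^2}$ near $0$, $xU'(x)>0$ for $x\ne0$, and $U$ is quadratic at infinity. Then $\cH(\mu_\ep)\ge\log\int e^{-2U/\ep^2}dx\ge-C\log L$. Since $\dim_L\delta_0=1$, equality holds in Theorem~\ref{ineq}, although $\cA$ is a point.
\end{ex}

\subsection{The entropy-dimension equality}

\begin{thm}\label{eq}
Assume {\bf H$^0$)} and {\bf H$^1$)}. Let $\mu$ be hyperbolic, and suppose that the equivalent conditions of Theorem~\ref{conc} hold. Then
\begin{equation}\label{expansion}
\cH(\mu_\ep)=n\log\ep+H(\mu;\ep)+o(L).
\end{equation}
If $\mu$ is ergodic, then
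\[
\lim_{\ep\to0}\frac{\cH(\mu_\ep)}{\log\ep}=n-\dim\mu .
\]
\end{thm}

\begin{proof}
Let $r=\ep^\alpha$ with $0<\alpha<1$. By (iv), we can couple $X\sim\mu_\ep$ and $Y\sim\mu$ so that $\PP(|X-Y|>r)\to0$. Let $q(\cdot\,|\,Q)$ be the average of $q_r$ and the uniform distribution on the $3^n$ cubes touching $Q$. Apply \eqref{code} and \eqref{tail} to $[X]_r$ and $[Y]_r$, in both orders. This gives $H(\mu_\ep;r)-H(\mu;r)=o(L)$. By \eqref{scales},
\[
|H(\mu_\ep;\ep)-H(\mu;\ep)|\le n(1-\alpha)L+o(L).
\]
Letting $\alpha\to1$ and using Lemma~\ref{diff}, we obtain \eqref{expansion}.

By Theorem~\ref{conc}, $\mu$ is SRB. If it is ergodic, its pointwise dimension is a.e.\ constant by Proposition~\ref{exact}. This implies $H(\mu;\ep)/L\to\dim\mu$ \cite[Theorem 4.4]{Young}.
\end{proof}

Condition (i) is trivial when $\mu$ has no positive exponent. So Theorem~\ref{eq} covers linearly stable equilibria and cycles. In general the condition cannot be omitted.

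\begin{ex}\label{ex2}
Let $n=2$, $\sigma=I$, $V=y^2/2-x^2/2+x^4/4$ and $f=(V_y,-V_x)-2V\nabla V$. Then $u_\ep=Z_\ep^{-1}e^{-2V^2/\ep^2}$, and {\bf H$^0$)} and {\bf H$^1$)} hold. The image of Lebesgue measure under $V$ has a density comparable to $\log(1/|s|)$ near $s=0$. This density becomes bounded when a neighborhood of the origin is removed from the plane. Hence $Z_\ep$ is comparable to $\ep L$, $\mu=\delta_0$, and
\[
\cH(\mu_\ep)=\log\ep+\log L+O(1).
\]
The origin is a saddle with eigenvalues $\pm1$. So $\mu$ is ergodic and hyperbolic, but $\cH(\mu_\ep)/\log\ep\to1$ while $n-\dim\mu=2$.
\end{ex}

For dissipative chaos in three dimensions, the condition is exactly what is needed.

\begin{thm}\label{three}
Assume {\bf H$^0$)} and {\bf H$^1$)} with $n=3$. Let $\mu$ be ergodic and hyperbolic, with $\lambda_1>\lambda_2=0>\lambda_1+\lambda_3$. Then
\begin{equation}\label{KY}
\lim_{\ep\to0}\frac{\cH(\mu_\ep)}{\log\ep}=1-\frac{\lambda_1}{|\lambda_3|}
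\end{equation}
if and only if the conditions of Theorem~\ref{conc} hold. In particular, if $\mu$ is SRB, these conditions are equivalent to \eqref{new}.
\end{thm}

\begin{proof}
Sufficiency follows from Theorems \ref{conc} and \ref{eq} and Proposition~\ref{exact}. That proposition also shows that \eqref{KY} and \eqref{new} agree for SRB measures.

Assume \eqref{KY}, and let $d=\dim_L\mu=2+\lambda_1/|\lambda_3|$. By Lemma~\ref{diff}, $H(\mu_\ep;\ep)=dL+o(L)$. Lemma~\ref{incr}(a) then gives $\E I_{\ep^\beta}(X_0)\ge\beta dL-o(L)$. With Lemma~\ref{incr}(b), this shows that $I_{\ep^\beta}(X_0)/L\to\beta d$ in probability for each $\beta\in(0,1)$. All error terms below are meant in probability.

Let $T=cL$ with $c$ small, and put $\beta_i=T^{-1}\log\alpha_i(D\vp^T(X_0))$. For $a\in(\lambda_1,|\lambda_3|)$, Lemma~\ref{step} applies with $r=\ep^{1/2}$ and $b=aT$. This follows from \eqref{doob} and the bound $\|D^2\vp^T\|\le e^{CT}$ on $B_R$. We obtain
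\begin{equation}\label{max}
\max\{0,\ \beta_1+a,\ \beta_1+\beta_2+2a,\ \beta_1+\beta_2+\beta_3+3a\}\ge ad-o(1).
\end{equation}

Cut the orbit into blocks of a large fixed length, and use \eqref{compare}, stationarity and the ergodicity of $\mu$. This gives $\beta_1\le\lambda_1+o(1)$ and $\beta_1+\beta_2+\beta_3=\lambda_1+\lambda_3+o(1)$. For $t=\delta T$ with $0<\delta<1$, it also gives
\begin{equation}\label{inv}
\log\|D\vp^{T-t}(\vp^tX_0)^{-1}\|\le|\lambda_3|(T-t)+o(L).
\end{equation}
Both $\lambda_1+a$ and $\lambda_1+\lambda_3+3a$ are smaller than $ad$. So \eqref{max} forces $\beta_1+\beta_2\ge a\lambda_1/|\lambda_3|-o(1)$. Letting $a\to|\lambda_3|$, we get
\[
\beta_1+\beta_2\ge\lambda_1-o(1),\qquad\beta_3\le\lambda_3+o(1).
\]

Let $v$ be a unit vector most contracted by $D\vp^T(X_0)$. By \eqref{inv}, $|D\vp^tv|\le e^{\lambda_3t+o(L)}\to0$. On the other hand, $|D\vp^tf(X_0)|=|f(\vp^tX_0)|$ stays away from $0$ in probability, because $\mu$ gives no mass to equilibria. So the component $w$ of $f(X_0)$ orthogonal to $v$ satisfies $|w|\ge e^{-2\Theta\delta T}$ with probability tending to one. The vectors $D\vp^Tw$ and $D\vp^Tv$ are orthogonal, whence
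\[
e^{\beta_2T}|w|\le|D\vp^Tw|\le|f(\vp^TX_0)|\le C .
\]
As $\delta$ is arbitrary, $\beta_2\le o(1)$. Therefore $\beta_1\ge\lambda_1-o(1)$, which implies (i).
\end{proof}

\subsection{Hyperbolic and Lorenz-like attractors}
Let $\Lambda$ be a compact invariant set that attracts one of its neighborhoods. It is \emph{sectional-hyperbolic} if its equilibria are hyperbolic and it has a continuous invariant dominated splitting $E\oplus F$, with $k=\dim F\ge2$, such that $D\vp^t$ contracts $E$ and expands the area of every $2$-plane in $F$, both at a uniform exponential rate. Nontrivial hyperbolic attractors and geometric Lorenz attractors are examples. So is the attractor of the classical Lorenz equations \cite{Tucker}.

\begin{thm}\label{lorenz}
Assume {\bf H$^0$)} and {\bf H$^1$)}, and suppose that $\mu(\Lambda)=1$ for a sectional-hyperbolic attracting set $\Lambda$. Then $\mu$ is a hyperbolic SRB measure, the conditions of Theorem~\ref{conc} hold, and so does \eqref{expansion}. If $\Lambda$ carries only one SRB measure, then $\mu$ is that measure and \eqref{new} holds.
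\end{thm}

Uniqueness holds for transitive hyperbolic attractors \cite{BR}, and for transitive sectional-hyperbolic attractors in dimension three \cite{APPV}.

\begin{proof}
Replacing $(f,\sigma)$ by $(Nf,\sqrt N\sigma)$ does not change $\mu_\ep$. So we may assume that the domination holds at time one. Extend $E$, $F$ and $j=\log\det(D\vp^1|F)$ continuously to a neighborhood of $\Lambda$.

Fix $\delta>0$. By domination there are a neighborhood $U$ of $\Lambda$, a narrow cone field $\mathcal C$ about $F$ on $U$, and $\varrho>0$, such that every map $G$ sufficiently $C^1$-close to $\vp^1$ has the following properties.
\begin{itemize}
\item $G(U)\subset U$, and $DG$ preserves $\mathcal C$.
\item $|\log\det(DG(x)|V)-j(x)|\le\delta$ for $x\in U$ and all $k$-planes $V\subset\mathcal C_x$.
\item If $x,y\in U$, $0<|y-x|\le\varrho$ and $y-x\in\mathcal C_x$, then $G(y)-G(x)$ is a nonzero vector of $\mathcal C_{G(x)}$.
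\end{itemize}

\emph{Step 1: $h_\mu(\vp^1)\ge\int j\,d\mu$.} We follow the volume argument of \cite{Mane,CY}. Decrease $\varrho$ so that $F$ is nearly constant, and $j$ varies by at most $\delta$, on sets of diameter $\varrho$. Take a finite partition $\mathcal P$ of $\R^n$ with $\mu$-null boundaries. We require that its elements meeting $U$ have diameter at most $\varrho$, and that its elements meeting a smaller neighborhood $U'$ of $\Lambda$ lie in $U$. Let $T=\lfloor L/\delta\rfloor$.

Work on $\Omega_\ep\cap\{X_0\in U'\}$, an event of probability tending to one. Let $\Sigma$ be the set of points having the same $\mathcal P$-itinerary as $X_0$ under $G_1,\dots,G_T$. Slice $\Sigma$ by planes parallel to $F(X_0)$. The map $G_T\circ\dots\circ G_1$ is injective on each slice. The image of a slice has diameter at most $\varrho$ and all its secants lie in the cones, so its $k$-dimensional volume is at most $C$. The area formula, Fubini's theorem and Lemma~\ref{harnack} give
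\[
\mu_\ep(\Sigma)\le C\ep^{-2n}\exp\Big(2\delta T-\sum_{t<T}j(X_t)\Big).
\]

Conditioning on the maps can only decrease entropy. So the itinerary of $(X_0,\dots,X_T)$ has entropy at least $T(\int j\,d\mu-(2n+2)\delta-o(1))$. By stationarity, this entropy is at most $T/N+2$ times that of the first $N$ symbols. For fixed $N$, the latter tends to $H_\mu(\bigvee_{t<N}\vp^{-t}\mathcal P)$. Let $\ep\to0$, $N\to\infty$ and $\delta\to0$, in this order.

\emph{Step 2: $\mu$ is hyperbolic.} On $\Lambda$ we have $f\in F$, because the $E$-component of $f$ is invariant and bounded in backward time. Write $\mu=\mu'+\mu''$, where $\mu'$ is the restriction of $\mu$ to the equilibria. At $\mu''$-a.e.\ point the flow direction has exponent zero. By area expansion, the other $k-1$ exponents in $F$ are bounded below by a positive constant. Equilibria carry no entropy, so Ruelle's inequality gives $h_\mu(\vp^1)\le\int j\,d\mu''$. By Step 1, $\int j\,d\mu'\le0$. But $j>0$ at each equilibrium, again by area expansion. Hence $\mu'=0$, and $\mu$ is hyperbolic with $\chi=\int j\,d\mu-(k-1)\lambda/2$.

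\emph{Step 3: condition {\rm(i)}.} Let $T=\lfloor cL\rfloor$ with $c\le c_0$. Since $\mu'=0$, with probability tending to one we have $X_0\in U$ and $|f(X_0)|\ge1/L$, and $f(X_0)$ lies in a $k$-plane $V\subset\mathcal C_{X_0}$. Since $D\vp^Tf(X_0)=f(\vp^TX_0)$ is bounded, the singular values of $D\vp^T(X_0)$ satisfy
\[
CL\,\alpha_1\cdots\alpha_{k-1}\ge\det(D\vp^T|V)\ge\exp\Big(\sum_{t<T}j(\vp^tX_0)-\delta T\Big).
\]
By \eqref{compare} and stationarity, the lower limit in (i) is at least $\chi-\delta$. So (i) holds, and Theorems \ref{conc} and \ref{eq} apply. A unique SRB measure is ergodic, since the ergodic components of an SRB measure are SRB.
\end{proof}

\begin{rem}
Theorem~\ref{lorenz} gives the entropy-dimension equality without the regularity conjectured in \cite{LiYi}. It also limits when that regularity can hold. Suppose that $\mu_\ep$ is regular with respect to $\Lambda$, and let $N_\ep$ be the number of $\ep$-cubes meeting $\Lambda$. For each $\delta>0$ there is then $C$ such that the cubes of mass above $C/N_\ep$ have total mass at most $2\delta$. So $H(\mu_\ep;\ep)\ge(1-2\delta)\log(N_\ep/C)$. For ergodic $\mu$, regularity therefore fails whenever $\dim\mu$ is smaller than the lower Minkowski dimension of $\Lambda$.
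\end{rem}

\begin{rem}
Two points are not settled here. First, for a system with several attractors, the assumption $\mu(\Lambda)=1$ has to be checked separately, for instance through the quasi-potential. It corresponds to the concentration assumption of \cite{LiYi}, and we do not verify it for the classical Lorenz equations. Second, the limit measure in Example~\ref{ex2} is not SRB. We do not know whether the conditions of Theorem~\ref{conc} can fail when the limit is a hyperbolic SRB measure.
\end{rem}

\end{document}
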